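# The continuity points of superoptimal analytic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the operator of superoptimal analytic approximation of $m\times n$ matrix functions on the unit circle. Peller and Young proved that, in a large class of Banach algebras, $\mathcal A$ is continuous at every function whose superoptimal singular values are nonzero and whose thematic indices equal 1. We show that $\mathcal A$ is Lipschitz near every such function, and we give a necessary and sufficient condition for continuity, for all $m,n$ and with zero singular values allowed. We also find all continuity points of $\mathcal A$ in $VMO$ and in the Besov spaces $B_p^{1/p}$, $0<p<\infty$. Finally, we show that superoptimal singular values can jump, and we determine exactly when the first $s+1$ of them are continuous.

## 0. Introduction

A best approximation can be computed with confidence only if small errors in the data have a small effect on it. For uniform approximation by analytic functions this fails in the $L^\infty$ norm [Pa], so one turns to other norms. For scalar functions in a wide class of algebras, Peller [P1] showed that continuity holds precisely when the largest singular value of the associated Hankel operator is simple. Peller and Young [PY] took up the matrix problem and left two questions open: whether their sufficient condition is always necessary, and whether the superoptimal singular values are continuous. We answer both.

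Let $M_{m,n}$ be the space of $m\times n$ matrices and put $\mu=\min\{m,n\}$. Write $s_0\ge s_1\ge\cdots$ for singular values and $\mathbb P_\pm$ for the projections onto $H^2$ and $H^2_-$. The Toeplitz and Hankel operators are $T_\Phi f=\mathbb P_+\Phi f$ and $H_\Phi f=\mathbb P_-\Phi f$, and
$$H_{FG}=H_FT_G+\mathbb P_-FH_G.\tag{0.1}$$

For $\Phi\in(H^\infty+C)(M_{m,n})$ there is a unique $Q\in H^\infty$ which minimizes the sequence $\big(\operatorname{ess\,sup}s_j(\Phi-Q)\big)_{j<\mu}$ lexicographically [PY1]. We denote it by $\mathcal A\Phi$. The errors $\mathcal E\Phi=\Phi-\mathcal A\Phi$ are called *very badly approximable* (v.b.a.). The singular values of $\mathcal E\Phi(\zeta)$ are a.e. equal to constants $t_0\ge\dots\ge t_{\mu-1}$, the *superoptimal singular values*, and $t_0=\|H_\Phi\|$. Throughout, $r$ is the number of nonzero $t_j$, and $t_r=0$.

We consider two kinds of spaces. Following [P3], a space $X$ of functions on $\mathbb T$ is *decent* if:

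- (A1) $X$ is invariant under complex conjugation and under $\mathbb P_+$;
- (A2) $X$ is a Banach algebra under pointwise multiplication;
- (A3) the trigonometric polynomials are dense in $X$;
- (A4) the characters of $X$ are the evaluations at points of $\mathbb T$.

We put $X_+=\mathbb P_+X$. The fifth axiom of [PY] will not be needed.

The other spaces are $X_p=B_p^{1/p}$, $0<p<\infty$, and $X_\infty=VMO$. They have the (quasi)norms $|\hat f(0)|+\|H_f\|_{S_p}+\|H_{\bar f}\|_{S_p}$, where $S_\infty$ denotes the compact operators [P3, Ch. 1, 6].

Since $\mathcal E\Phi$ depends only on $\mathbb P_-\Phi$, the operators $\mathcal E$ and $\mathcal A$ extend to $VMO$. Continuity of $\mathcal A$ in $X$ at $\Phi$ means the following: if the $E_\nu$ are v.b.a. and $\mathbb P_-E_\nu\to\mathbb P_-\Phi$ in $X$, then $E_\nu\to\mathcal E\Phi$ in $X$.

Let $QC=(H^\infty+C)\cap\overline{(H^\infty+C)}$. A unitary-valued function $V=(v\ \ \bar\alpha)$ is *thematic* if the column $v$ and the matrix $\alpha$ are inner and co-outer. We use the following facts from [PY1], [PT1], [AP]; see also [P3, Ch. 14].

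**(F1)** Every inner co-outer column $v$ has a thematic completion $V$. The function $\alpha$ is determined, up to a constant unitary right factor, by $\alpha H^2=\operatorname{Ker}T_{v^t}$. If $V\in QC$, then $T_V$ is invertible, and $v$ and $\alpha$ are left invertible in $H^\infty$.

**(F2)** Let $E\ne0$ be v.b.a. and let $f$ be a maximizing vector of $H_E$. Then $Ef=H_Ef$ and
$$f=\vartheta_1hv,\qquad \bar z\overline{Ef}=t_0\vartheta_2hw,$$
where $h$ is scalar outer, $\vartheta_1,\vartheta_2$ are scalar inner, and $v,w$ are inner co-outer columns. If $V=(v\ \ \bar\alpha)$ and $W^t=(w\ \ \bar\beta)$ are thematic, then
$$E=t_0u\,\bar wv^*+\beta\Psi\alpha^t,\qquad u=\bar z\bar\vartheta_1\bar\vartheta_2\bar h/h.\tag{0.2}$$
Here $u,V,W\in QC$, the operator $T_u$ is onto and has index $k_0\ge1$, and $\Psi$ is v.b.a. with $\|\Psi\|_\infty\le t_0$.

Conversely, a function $t_0u\bar wv^*+\beta\Psi\alpha^t$ in $H^\infty+C$ is v.b.a. whenever $V,W^t$ are thematic, $u\in QC$ is unimodular with $\operatorname{ind}T_u\ge1$, and $\Psi$ is v.b.a. with $\|\Psi\|_\infty\le t_0$. Its superoptimal singular values are $t_0$ followed by those of $\Psi$.

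If $\mu=1$, the term containing $\Psi$ is absent. Applying (0.2) $r$ times gives a *thematic factorization* of $E$, with *indices* $k_0,\dots,k_{r-1}$. After $j$ steps we have
$$E=EP_{j-1}+\mathbf b_j\Psi_j\mathbf a_j^t,\qquad \mathbf a_j=\alpha_0\cdots\alpha_{j-1},\quad \mathbf b_j=\beta_0\cdots\beta_{j-1}.\tag{0.3}$$
Here $P_{j-1}=I-\bar{\mathbf a}_j\mathbf a_j^t$ takes values in the orthogonal projections of rank $j$.

**(F3)** The sum of the indices belonging to a given nonzero superoptimal singular value does not depend on the factorization [PY2]. There is a factorization in which these indices are non-decreasing for each such value (Condori [C]).

In particular, the condition that they all equal 1 depends only on $E$. We also need some known properties of decent spaces.

**Lemma 0.1.** *Let $X$ be decent.*

(a) *Hankel operators with symbols in $X$ are compact from $X_+$ to $X$. A matrix function in $X_+$ which is injective at every point of $\overline{\mathbb D}$ has a left inverse in $X_+$.*

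(b) *If $G=G^*\in X$ is close to $I$, then $G=O^*O$ with $O\in X_+$, $O(0)>0$ and $\|O-I\|_X\le C\|G-I\|_X$.*

(c) *If $\Phi\in X$, then $E=\mathcal E\Phi$ and the functions $u,V,W,\Psi$ in (0.2) belong to $X$.*

**Proof.** Part (a) follows from (A3) and the fact that the maximal ideal space of $X_+$ is $\overline{\mathbb D}$. Part (b) is the inverse function theorem for $O\mapsto O^*O$ on $\{O\in X_+:O(0)=O(0)^*\}$.

We recall the reason for (c); compare [AP, §9]. Maximizing vectors lie in $X_+$, and they remain maximizing after division by $z-\zeta$ at a zero $\zeta\in\mathbb T$. This is shown in [PY, Corollary 1.4] and the discussion before it, using only (A1)–(A4). As the space of maximizing vectors is finite-dimensional, we may assume that $f$ has no zeros on $\mathbb T$. Then $h^{\pm1}\in X_+$ and the $\vartheta_i$ are finite Blaschke products, so $u,v,w\in X$.

The projection onto $\alpha H^2$ is
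$$T_\alpha T_\alpha^*=I-T_{\bar v}(I-H_{\bar v}^*H_{\bar v})^{-1}T_{v^t},\tag{0.4}$$
and it preserves $X_+$ by (a) and the Fredholm alternative. Applying it to constants gives $\alpha\alpha(0)^*\in X_+$, so $\alpha\in X_+$. Likewise $\beta\in X_+$. Left inverses of $\alpha,\beta$ in $X_+$ now show that $\mathbb P_-\Psi\in X$, and induction on $\mu$ finishes the proof. $\blacksquare$

The main theorem of [PY] states that $\mathcal A$ is continuous at $\Phi$ if $r=\mu$ and all the indices equal 1. That paper allows $r<\mu$ when $X=B_1^1$, and proves that the index condition is necessary when $m=n=r$. For an account see [P3, Ch. 14]. The later paper [CLY] still refers to [PY] on this subject, and we know of no further progress on the two questions.

In Section 1 we state the full criterion for decent spaces and prove its sufficiency, with Lipschitz estimates. Section 2 treats the spaces $X_p$, which contain unbounded functions when $p>1$. Necessity is proved in Section 3. Section 4 concerns the superoptimal singular values.

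## 1. Sufficient conditions for continuity

We call $\mathcal A$ *bounded* on $X(M_{m,n})$ if $\|\mathcal A\Phi\|_X\le C\|\Phi\|_X$ there.

**Theorem 1.1.** *Let $X$ be decent and let $\Phi\in X(M_{m,n})$. The following are equivalent:*

(i) *$\mathcal A$ is continuous at $\Phi$;*

(ii) *$\|\mathcal A\Phi'-\mathcal A\Phi\|_X\le C\|\Phi'-\Phi\|_X$ for some $C$ and all $\Phi'$ near $\Phi$;*

(iii) *$k_0=\dots=k_{r-1}=1$, and either $r=\mu$ or $\mathcal A$ is bounded on $X(M_{m-r,n-r})$.*

*Moreover, $\mathcal A$ is Lipschitz on a neighbourhood of $\Phi$ if and only if $r=\mu$ and all the indices equal 1. The functions with this property form an open dense subset of $X(M_{m,n})$.*

In this section we prove (iii)$\Rightarrow$(ii), the Lipschitz property and openness. The remaining assertions are proved in Section 3.

When two of the $t_j$ are close, Schmidt vectors are not Lipschitz functions of $\Phi$ with a uniform constant. We therefore work with the superoptimal weights of [T] and [PT1], in which each projection $P_j$ is multiplied by the corresponding gap.

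Fix a v.b.a. function $E$ and a thematic factorization of it. For $j<r$ put
$$\delta_j=t_j^2-t_{j+1}^2,\qquad N_j=\{f\in\operatorname{Ker}T_E:\ P_jf=f\},$$
and for $j\le r$ put
$$\Omega_j=t_j^2I+\sum_{l<j}\delta_lP_l,\qquad R_j=T_{\Omega_j}-H_E^*H_E .$$
Since $E^*E=\sum_{l<r}\delta_lP_l$, we have
$$R_j=T_E^*T_E+\sum_{l=j}^{r-1}\delta_lT_{I-P_l},\qquad \Omega_{j+1}=\Omega_j-\delta_j(I-P_j).\tag{1.1}$$
Thus $R_0\ge\dots\ge R_r\ge0$ and $R_jN_j=0$. The kernel of $R_{r-1}$ is $N:=N_{r-1}$.

Part (a) of the next lemma is essentially contained in [PY2], [PT1] and [PT2].

**Lemma 1.2.** (a) *We have $\dim N_j=k_0+\dots+k_j$, and the values at $\zeta$ of the functions in $N_j$ span the range of $P_j(\zeta)$ a.e.*

(b) *If $E$ lies in a decent space $X$, then $N_j\subset X_+$. If in addition all the indices equal 1, then a nonzero function in $N$ has no zeros in $\overline{\mathbb D}$.*

**Proof.** We claim that $f\mapsto\alpha^tf$ maps $\operatorname{Ker}T_E$ onto $\operatorname{Ker}T_\Psi$, with kernel $v\operatorname{Ker}T_u$. It maps into $\operatorname{Ker}T_\Psi$ because $\beta^*Ef=\Psi\alpha^tf$. The description of the kernel follows from the left invertibility of $v$ and $w$.

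Let $x\in\operatorname{Ker}T_\Psi$. Using left inverses of $\alpha$ and $\beta$, choose $f_1\in H^2$ and $y\in H^2_-$ with $\alpha^tf_1=x$ and $\beta^*y=\Psi x$. Then $Ef_1=y+\chi\bar w$ for a scalar $\chi\in L^2$. Solve $t_0T_u\varphi=-\mathbb P_+\chi$. The function $f=f_1+\varphi v$ lies in $\operatorname{Ker}T_E$ and satisfies $\alpha^tf=x$. This proves the claim.

Moreover, $f\in N_j$ if and only if $\alpha^tf\in N_{j-1}(\Psi)$, where $N_{-1}=\{0\}$. So (a) follows by induction.

If $E\in X$, then $u=\bar z^{k_0}\bar h/h$ with $h^{\pm1}\in X_+$. Hence $\operatorname{Ker}T_u\subset X_+$, and the construction above can be carried out in $X$. Finally, suppose that all the indices equal 1 and that $f\in N$ vanishes at a point. Then $\alpha^tf=0$ by induction, so $f$ is a constant multiple of $hv$, which has no zeros. $\blacksquare$

For the rest of this section $X$ is decent. Let $\Pi_l$ be the orthogonal projection of $H^2$ onto $N_l$. Put $\Pi=\Pi_{r-1}$ and $d_l(f)=\|f-\Pi_lf\|_2$.

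We call a v.b.a. function $E\in X$, $E\neq0$, *$M$-regular* if all its indices equal 1 and:

- (R1) $\|E\|_X\le M$ and $t_{r-1}\ge1/M$;
- (R2) $\|G\|_X\le M$ and $\|(G^*G)^{-1}\|_X\le M$ whenever the columns of $G$ form an orthonormal system in $N$;
- (R3) $d_{r-1}(f)^2\le M(R_{r-1}f,f)$ for $f\in H^2$;
- (R4) $\|f\|_X\le M(\|R_jf\|_X+\|f\|_2)$ for $f\in X_+$ and $j<r$.

**Lemma 1.3.** *A nonzero v.b.a. function in $X$ whose indices all equal 1 is $M$-regular for some $M$.*

**Proof.** Condition (R2) follows from Lemma 1.2(b) and the compactness of the set of orthonormal systems in $N$. For $j<r$ the weight $\Omega_j$ is invertible in $X$, and $T_{\Omega_j^{-1}}R_j=I-K$ with $K$ compact on both $H^2$ and $X_+$. Hence $R_{r-1}$ has closed range, which gives (R3).

If (R4) failed for every $M$, there would be $f_\nu$ with $\|f_\nu\|_X=1$, $\|R_jf_\nu\|_X\to0$ and $\|f_\nu\|_2\to0$. Then $f_\nu-Kf_\nu\to0$ in $X$, so a subsequence of $(f_\nu)$ would converge in $X$. Its limit would be zero, which is impossible. $\blacksquare$

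In Lemmas 1.4 and 1.5, $E$ is $M$-regular. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $M,m,n,X$. In particular, they do not depend on the gaps $\delta_j$.

Condition (R2) has two immediate consequences. First,
$$c\|f\|_X\le\|f\|_2\le C\|f(\zeta)\|\qquad(f\in N,\ \zeta\in\mathbb T).\tag{1.2}$$
Second, put $P[G]=G(G^*G)^{-1}G^*$. Suppose that the columns of $G'$ are orthonormal in $H^2$ and lie within $X$-distance $\eta\le c$ of $N_l$. Orthonormalizing their approximants, we find $G$ with orthonormal columns in $N_l$ such that
$$\|G'-G\|_X\le C\eta,\qquad\|P[G']-P[G]\|_X\le C\eta,\qquad\|P[G]\|_X\le C.\tag{1.3}$$

The next lemma is the key estimate. It is in the spirit of the scaling-independent bounds for weighted least squares in [S].

**Lemma 1.4.** *For $j\le l<r$ and $f\in X_+$,*
$$\delta_ld_l(f)\le C\|R_jf\|_2,\qquad\|f-\Pi f\|_X\le C\|R_jf\|_X .$$

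**Proof.** For $g\in N$ and $\zeta\in\mathbb T$, the vector $(I-P_l)g(\zeta)$ is the value at $\zeta$ of a function in $g+N_l$. So its norm is at least $c\,d_l(g)$, by (1.2). Taking $g=\Pi f$ and using (R3), we get
$$d_l(f)^2\le C\big((R_{r-1}f,f)+\|(I-P_l)f\|_2^2\big)\qquad(f\in H^2).\tag{1.4}$$

Put $B_i=T_{I-P_i}+t_j^{-2}T_E^*T_E$ for $j\le i<r$. Then
$$R_j=\sum_{i\ge j}\delta_iB_i,\qquad B_iN_i=0,\qquad \|B_i\|\le C.$$
Since $R_{r-1}\le t_j^2B_i$, inequality (1.4) gives $(B_if,f)\ge c\,d_i(f)^2$.

Let $x=f-\Pi_lf$. For $i\ge l$ we have $N_l\subset N_i$, so $(B_if,x)=(B_if,f)\ge0$. For $i<l$ we have $|(B_if,x)|\le Cd_i(f)d_l(f)$. Expanding $(R_jf,x)$ therefore gives
$$c\,\delta_ld_l(f)\le\|R_jf\|_2+C\sum_{j\le i<l}\delta_id_i(f).$$
The first estimate follows by induction on $l$.

Now let $g=\Pi f$. By (1.1),
$$R_jg=\sum_{l\ge j}\delta_lT_{I-P_l}(g-\Pi_lg),$$
and $\|g-\Pi_lg\|_X\le Cd_l(f)$ by (1.2). Hence $\|R_jg\|_X\le C\|R_jf\|_2$. Also $\|f-g\|_2\le C\|R_jf\|_2$, because $\delta_{r-1}\ge M^{-2}$. Apply (R4) to $f-g$. $\blacksquare$

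**Lemma 1.5.** *Let $E'\in X$ be v.b.a., with $\varepsilon=\|\mathbb P_-(E'-E)\|_X\le c$. Let primes refer to an arbitrary thematic factorization of $E'$. Then for $j<r$ we have $t_j'>0$, $k_j'=1$ and*
$$|t_j'^2-t_j^2|+\|\Omega_j'-\Omega_j\|_X\le C\varepsilon.\tag{1.5}$$
*There are orthonormal bases $F$ of $N$ and $F'$ of $N'_{r-1}$ such that*
$$\|F'-F\|_X\le C\varepsilon,\qquad\|E'P'_{r-1}-E\|_X\le C\varepsilon.$$

**Proof.** Inequality (1.5) holds for $j=0$, since $t_0=\|H_E\|$. Assume it for some $j<r$. Then $t_j'>0$, and $R_j'-R_j$ has norm $O(\varepsilon)$ on both $H^2$ and $X_+$.

*Step 1: the subspace $N_j'$.* Let $f\in N_j'$. Then $\|R_jf\|_X\le C\varepsilon\|f\|_X$, so $\|f\|_X\le C\|f\|_2$ by (R4). Lemma 1.4 gives
$$\|f-\Pi f\|_X\le C\varepsilon\|f\|_2,\qquad\delta_jd_j(f)\le C\varepsilon\|f\|_2.\tag{1.6}$$
By (1.2), evaluation at any $\zeta\in\mathbb T$ is injective on $N_j'$. As $P_j'$ has rank $j+1$, Lemma 1.2 forces $\dim N_j'=j+1$ and $k_0'=\dots=k_j'=1$.

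Thus $P_j'=P[G']$ for an orthonormal basis $G'$ of $N_j'$, and $\|P_j'\|_X\le C$ by (1.3). We claim that
$$\delta_j\|P_j'-P_j\|_X\le C\varepsilon.\tag{1.7}$$
By (1.6) and (1.2), the columns of $G'$ are within $X$-distance $C\varepsilon/\delta_j$ of $N_j$. If this number is small, (1.7) follows from (1.3). Otherwise $\delta_j=O(\varepsilon)$, and (1.7) is trivial.

In Steps 2 and 3 we suppose that $j<r-1$.

*Step 2: $\delta_j'\le\delta_j+C\varepsilon$.* Choose a unit vector $f\in N_{j+1}$ orthogonal to $N_j'$. For $g\in N_j'$ and $\zeta\in\mathbb T$, (1.2) and (1.6) give
$$\|f(\zeta)-g(\zeta)\|\ge c\|f-\Pi g\|_2-C\varepsilon\|g\|_2\ge(c-C\varepsilon)\|f-g\|_2\ge c/2.$$
Hence $\|(I-P_j')f\|_2\ge c/2$. Since $R_{j+1}f=0$, (1.1) and (1.7) give
$$0\le(R_{j+1}'f,f)=(\delta_j-\delta_j')\|(I-P_j')f\|_2^2+O(\varepsilon).$$
This proves the inequality. It follows that $t_{j+1}'>0$ and $\delta_j'\|P_j'-P_j\|_X=O(\varepsilon)$.

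*Step 3: $\delta_j\le\delta_j'+C\varepsilon$.* Suppose that $\delta_j>\delta_j'$. As $\dim N'_{j+1}\ge j+2$, there is a unit vector $f\in N'_{j+1}$ orthogonal to $N_j$. From $R'_{j+1}f=0$ we get
$$(R_{j+1}f,f)+(\delta_j-\delta_j')\|(I-P_j)f\|_2^2=O(\varepsilon).$$
By (1.4) and the inequality $R_{j+1}\ge R_{r-1}$, the left side is at least $c\min\{1,\delta_j-\delta_j'\}$. This proves the claim.

Steps 2 and 3, together with (1.7) and (1.1), give (1.5) for $j+1$. So Step 1 applies for every $j<r$. For $j=r-1$ it provides $F$ and $F'$, by (1.3). Finally,
$$E'P'_{r-1}=(H_{E'}F')(F'^*F')^{-1}F'^*,\qquad E=(H_EF)(F^*F)^{-1}F^*,$$
and corresponding factors differ by $O(\varepsilon)$ in $X$. $\blacksquare$

The last lemma plays the role of [PY, Lemma 1.6].

**Lemma 1.6.** *Let $F\in X_+$ be left invertible in $X_+$, and let $\mathbf a\in X_+$ be inner with $\mathbf aH^2=\operatorname{Ker}T_{F^t}$. For $F'\in X_+$ near $F$ there is an inner $\mathbf a'\in X_+$ such that*
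$$\mathbf a'H^2=\operatorname{Ker}T_{F'^t},\qquad \|\mathbf a'-\mathbf a\|_X\le C\|F'-F\|_X.$$

**Proof.** Choose $L\in X_+$ with $F^tL=I$. Multiplication by $J=I-L(F'^tL)^{-1}F'^t$ maps $\operatorname{Ker}T_{F^t}$ onto $\operatorname{Ker}T_{F'^t}$, with inverse $I-LF^t$. Moreover,
$$A:=J\mathbf a=\mathbf a-L(F'^tL)^{-1}(F'-F)^t\mathbf a.$$
Write $A^*A=O^*O$ by Lemma 0.1(b), and put $\mathbf a'=AO^{-1}$. $\blacksquare$

**Proof of Theorem 1.1 (sufficiency).** Assume (iii). Let $E=\mathcal E\Phi$, $E'=\mathcal E\Phi'$ and $\varepsilon=\|\mathbb P_-(\Phi'-\Phi)\|_X$. If $r=0$, then (ii) is just the boundedness of $\mathcal A$. Otherwise $E$ is $M$-regular for some $M$.

Suppose that $r=\mu$. Then $E'P'_{r-1}=E'$, so Lemma 1.5 gives $\|E'-E\|_X\le C\varepsilon$. It also shows that $E'$ has $\mu$ nonzero superoptimal singular values and indices 1, which proves openness.

For small $\varepsilon$ the function $E'$ is $2M$-regular. Indeed, (R1), (R2) and (R4) survive the small perturbations described in Lemma 1.5. Condition (R3) survives by the minimax principle, since $R'_{r-1}$ is close to $R_{r-1}$ and both kernels have dimension $r$. We may therefore apply Lemma 1.5, with uniform constants, to any two errors arising from a small ball around $\Phi$. So $\mathcal A$ is Lipschitz on that ball.

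Now suppose that $0<r<\mu$. By (0.3),
$$E'-E'P'_{r-1}=\mathbf b_r'\Psi_r'\mathbf a_r'^t,$$
with $\Psi_r'$ v.b.a. By Lemma 1.5, $\mathbb P_-$ of this function is $O(\varepsilon)$ in $X$.

Since $\mathbf a'_r$ is left invertible, $\mathbf a_r'H^2=\operatorname{Ker}T_{F'^t}$, and similarly without primes. We can keep $F$ fixed by changing $F'$ by a constant unitary factor. By Lemma 1.6, after another such change we have $\mathbf a_r'=\mathbf a_r+O(\varepsilon)$ in $X$. The same argument for the transposed functions gives $\mathbf b_r'=\mathbf b_r+O(\varepsilon)$.

Thus $\mathbf a_r'$ and $\mathbf b_r'$ have left inverses which are bounded in $X_+$, and so $\|\mathbb P_-\Psi_r'\|_X\le C\varepsilon$. The boundedness of $\mathcal A$ on $X(M_{m-r,n-r})$ now gives $\|\Psi_r'\|_X\le C\varepsilon$. Hence $\|E'-E\|_X\le C\varepsilon$. $\blacksquare$

**Remark.** "Lipschitz" cannot be replaced by "differentiable". By (F2), with $v=(z,\varepsilon)^t/\sqrt{1+\varepsilon^2}$, the function
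$$U_\varepsilon=\frac1{\sqrt{1+\varepsilon^2}}\begin{pmatrix}\bar z^2&\varepsilon\bar z\\-\varepsilon\bar z&1\end{pmatrix},\qquad\varepsilon>0,\tag{1.8}$$
is v.b.a., with $t_0=t_1=1$ and $k_0=k_1=1$. Let $U=U_1$. Let $p_1,p_2$ be the pointwise projections onto the maximizing vectors $(1,0)^t$ and $(1+z,1)^t$ of $H_U$. By (F2), the functions $U-sU(I-p_i)$ are v.b.a. for $0\le s\le1$.

A linear derivative of $\mathcal E$ at $U$ would therefore fix $U(p_1-p_2)$. The norm of $\mathcal E\big(U+sU(p_1-p_2)\big)$ at $\zeta$ would then be
$$1+s(1+|1+\zeta|^2)^{-1/2}+o(s)\qquad(s\downarrow0).$$
This is impossible, because that norm is constant on $\mathbb T$.

## 2. Sufficient conditions in $VMO$ and Besov spaces

**Theorem 2.1.** *Let $X=VMO$ or $X=B_p^{1/p}$, $0<p<\infty$. Then $\mathcal A$ is continuous at $\Phi\in X(M_{m,n})$ if and only if $k_0=\dots=k_{r-1}=1$.*

Necessity is proved in Section 3. For sufficiency we use compactness in place of the Banach algebra structure.

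Call a bounded sequence $(G_\nu)$ in $L^\infty$ *tame* if
$$\sup_\nu\operatorname{dist}(z^dG_\nu,H^\infty)\to0\qquad(d\to\infty).$$
Bounded sequences in $H^\infty$ are tame, and so are sums, products and transposes of tame sequences.

By Nehari's theorem the distance above equals $\|H_{G_\nu}T_{z^d}\|$. Hence a bounded sequence is tame if its Hankel operators are compact and converge in norm. Conversely,
$$(G_\nu)\text{ tame},\quad G_\nu\to G\text{ weak}^*\quad\Longrightarrow\quad\|H_{G_\nu}-H_G\|\to0.\tag{2.1}$$
Indeed, tameness gives $\mathbb P_-G_\nu\to\mathbb P_-G$ in $L^2$. So $H_{G_\nu}\to H_G$ on the polynomials of degree less than $d$, while on $z^dH^2$ all these operators are uniformly small.

The comparison of $H_U$ with $H_{U^*}$ in the following lemmas goes back to [PK].

**Lemma 2.2.** *Let $U_\nu,U\in QC$ be unitary-valued, with $U_\nu\to U$ in measure. Suppose that $T_U$ is invertible and each $T_{U_\nu}$ is onto. If $(U_\nu)$ is tame, then so is $(U_\nu^*)$.*

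**Proof.** By (2.1), $\|H_{U_\nu}\|\to\|H_U\|<1$. Since $T_{U_\nu}^*T_{U_\nu}=I-H_{U_\nu}^*H_{U_\nu}$, the operators $T_{U_\nu}$ have uniformly bounded inverses for large $\nu$. These inverses converge strongly, together with their adjoints. By (0.1),
$$H_{U_\nu^*}=-\mathbb P_-U_\nu^*H_{U_\nu}T_{U_\nu}^{-1}.$$
The right side converges in norm, because $H_{U_\nu}$ converges in norm to a compact operator. $\blacksquare$

**Lemma 2.3.** *Let $E_\nu$ and $E\ne0$ be v.b.a., with $\|H_{E_\nu}-H_E\|\to0$. Suppose that the indices of $E$ belonging to the value $t_0$ all equal 1. Then, along a subsequence, the representations (0.2) can be chosen so that:*

- *$u_\nu\to u$, $V_\nu\to V$ and $W_\nu\to W$ in measure;*
- *these three sequences and their adjoints are tame;*
- *$\|H_{\Psi_\nu}-H_\Psi\|\to0$.*

**Proof.** We pass to subsequences freely. By compactness, unit maximizing vectors $f_\nu$ of $H_{E_\nu}$ converge in $H^2$ to a maximizing vector $f$ of $H_E$. Also $E_\nu f_\nu\to Ef$.

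In the notation of (F2), $\operatorname{Ker}T_u$ contains $h$, $\vartheta_1h$ and $\vartheta_2h$. It is one-dimensional by (F3). Hence neither $f$ nor $\bar z\overline{Ef}$ has a nonconstant inner divisor.

Let $\vartheta',h',v'$ be weak limits of the three factors of $f_\nu$. Then $f=\vartheta'h'v'$ in $\mathbb D$, while $\|h'\|_2$, $\|\vartheta'\|_\infty$ and $\|v'\|_\infty$ are at most $1=\|f\|_2$. So no norm is lost, and the factors converge in $L^2$. As $f$ has no inner divisor, $\vartheta'$ is constant, $h'$ is outer and $v'$ is co-outer. The same argument applies to $\bar z\overline{E_\nu f_\nu}$. We may thus assume that $v_\nu\to v$, $w_\nu\to w$ and $u_\nu\to u$ in measure.

Put $\sigma_\nu=t_0(E_\nu)$. The sequence $(E_\nu)$ is tame, hence so is $u_\nu=\sigma_\nu^{-1}w_\nu^tE_\nu v_\nu$. Lemma 2.2, applied to $zu_\nu$, shows that $(\bar u_\nu)$ is tame. Therefore the sequences
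$$v_\nu^*=\sigma_\nu^{-1}\bar u_\nu w_\nu^tE_\nu,\qquad\bar w_\nu=\sigma_\nu^{-1}\bar u_\nu E_\nu v_\nu$$
are tame.

Now $\|H_{\bar v}\|<1$, since $v$ is left invertible. So (2.1) and (0.4) show that $T_{\alpha_\nu}T_{\alpha_\nu}^*\to T_\alpha T_\alpha^*$ strongly. On constants this says that $\alpha_\nu\alpha_\nu(0)^*\to\alpha\alpha(0)^*$ in $H^2$. Since $\alpha(0)$ is injective, every weak limit of $\alpha_\nu$ equals $\alpha$ times a constant unitary matrix. Such a limit is inner, so it is a limit in $L^2$.

We may thus assume that $V_\nu\to V$ in measure. The sequence $(V_\nu^*)$ is tame, so $(V_\nu)$ is tame by Lemma 2.2. The same holds for $W_\nu$.

Consequently $\Psi_\nu=\beta_\nu^*E_\nu\bar\alpha_\nu$ is tame. Let $\tilde\Psi$ be a weak$^*$ limit of it. Then $E_\nu$ tends weak$^*$ to $E+\beta(\tilde\Psi-\Psi)\alpha^t$, and this limit has the same Hankel operator as $E$. Since $\alpha$ and $\beta$ are left invertible, $\tilde\Psi-\Psi\in H^\infty$. Apply (2.1). $\blacksquare$

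The next lemma is a quantitative form of the heredity argument of [PY1, §5].

**Lemma 2.4.** *There is an integer $\kappa=\kappa(m,n)$ such that, for every v.b.a. function $E$,*
$$s_{\kappa j}(H_{E^*})\le\kappa\,s_j(H_E)\qquad(j\ge0).$$
*If $\mathbb P_-E\in X_p$, then $E,u,V,W,\Psi\in X_p$.*

**Proof.** Normalize so that $t_0=1$. Call $G$ *dominated* if $\|G\|_\infty\le\kappa$ and $s_{\kappa j}(H_G)\le\kappa s_j(H_E)$ for all $j$, with some $\kappa$ depending only on $m,n$. Analytic contractions are dominated. By (0.1), domination is preserved by sums and products, and it is also preserved by transposition.

Suppose that $U$ is unitary-valued and $T_U$ is onto. Then $H_{U^*}^*H_{U^*}=I-T_UT_U^*$ is unitarily equivalent to a restriction of $H_U^*H_U=I-T_U^*T_U$. So $s_j(H_{U^*})\le s_j(H_U)$.

The formulas in the proof of Lemma 2.3 now show in turn that $u$, $\bar u$, $v^*$, $\bar w$, $V$, $W$ and $\Psi$ are dominated. By induction on $\mu$, so is $\Psi^*$. Hence so is $E^*=\bar uvw^t+\bar\alpha\Psi^*\beta^*$. $\blacksquare$

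**Proof of Theorem 2.1 (sufficiency).** Let $E=\mathcal E\Phi$ have indices 1. Let the $E_\nu$ be v.b.a., with $H_{E_\nu}\to H_E$ in $S_p$.

We claim that, along a subsequence, $E_\nu\to E$ in measure and $(E_\nu^*)$ is tame. If $r=0$, this holds because $\|E_\nu\|_\infty\to0$. For $r>0$ it follows by induction from Lemma 2.3 and (0.2).

By (2.1), and since the claim applies to every subsequence, we get $\|H_{E_\nu^*}-H_{E^*}\|\to0$ and $\hat E_\nu(0)\to\hat E(0)$. This settles the case $p=\infty$.

For $p<\infty$, the tails of the series $\sum_js_j(H_{E_\nu})^p$ are uniformly small. By Lemma 2.4 the same is true for $H_{E_\nu^*}$. Together with norm convergence, this gives $H_{E_\nu^*}\to H_{E^*}$ in $S_p$. $\blacksquare$

## 3. Necessary conditions for continuity

In this section $X$ is decent or is one of the spaces $X_p$. For square functions with $r=\mu$, the proof of necessity in [PY] uses the winding number of $\det\mathcal E\Phi$. We use instead the Blaschke factors
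$$b_a=\frac{a-z}{1-az},\qquad 0<a<1,$$
which tend to 1 a.e. as $a\to1$.

**Theorem 3.1.** *Let $\Phi\in X(M_{m,n})$, and suppose that $k_j\ge2$ for some $j<r$. Then $\mathcal A$ is discontinuous at $\Phi$, even as a map from $X$ to $BMO$.*

Let $\Psi'$ be v.b.a., of the same size as $\Psi_j$ in (0.3), with $\|\Psi'\|_\infty\le t_{j-1}$ if $j>0$. By (F2), the function
$$E[\Psi']=EP_{j-1}+\mathbf b_j\Psi'\mathbf a_j^t\tag{3.1}$$
is v.b.a. Its superoptimal singular values are $t_0,\dots,t_{j-1}$ followed by those of $\Psi'$. Also
$$\|\mathbb P_-(E[\Psi']-E)\|_X\le C\|\mathbb P_-(\Psi'-\Psi_j)\|_X.$$

**Lemma 3.2.** *Let $E\in X$ be as in (0.2), with $k_0\ge2$. Arbitrarily close to $E$ in $X$ there is a v.b.a. function*
$$\tilde E=t_0G+\tilde\beta\Psi\tilde\alpha^t,\qquad G=\tilde u\,\overline{\tilde w}\,\tilde v^*,$$
*of the form (0.2) with the following property. The functions $\tilde E_a=\tilde E+t_0(b_a-1)G$ are v.b.a. with first index $k_0-1$, and $\mathbb P_-\tilde E_a\to\mathbb P_-\tilde E$ in $X$ as $a\to1$.*

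**Proof.** We shall have $\operatorname{ind}T_{\tilde u}=k_0$. Passing to $\tilde E_a$ replaces $\tilde u$ by $b_a\tilde u$, which lowers the index by one. So (F2) applies, and only the convergence needs proof.

If $X=X_p$, take $\tilde E=E$. Then $H_{(b_a-1)G}=H_GT_{b_a-1}\to0$ in $S_p$, because $T_{b_a-1}^*\to0$ strongly.

If $X$ is decent, we arrange that $G$ is rational. Approximate $v$ in $X_+$ by a polynomial column $q$, and write $q^*q=|O|^2$ by Lemma 0.1(b). By the Fejér–Riesz theorem, $O$ is a polynomial. Then $\tilde v=q/O$ is rational, inner, co-outer and close to $v$. Lemma 1.6 supplies $\tilde\alpha$ close to $\alpha$.

Treat $w$ in the same way. To obtain $\tilde u$, write $u=\bar z^{k_0}\bar h/h$ with $h^{\pm1}\in X_+$, and replace $h$ by a nearby polynomial.

The functions $\mathbb P_-((b_a-1)G)$ now lie in the range of a Hankel operator with rational symbol, which is a fixed finite-dimensional subspace of $X$. They tend to 0 in $L^2$, hence in $X$. $\blacksquare$

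**Proof of Theorem 3.1.** Apply Lemma 3.2 to $\Psi_j$ and insert the resulting functions in (3.1). We obtain pairs of v.b.a. functions whose $\mathbb P_-$-parts are arbitrarily close to $\mathbb P_-\Phi$ in $X$, and whose difference is
$$t_j(b_a-1)\Gamma,\qquad\Gamma=\mathbf b_jG\mathbf a_j^t\in QC.$$
Here $a$ may be taken as close to 1 as we please, and $\Gamma(\zeta)$ has rank one and norm one a.e.

Let $e_a=\sqrt{1-a^2}\,(1-az)^{-1}$. For each $a$, some standard basis vector $x\in\mathbb C^m$ satisfies $\|\Gamma^*e_ax\|_2\ge m^{-1/2}$. The functions $e_a\in H^2$ and $\bar b_ae_a\in H^2_-$ tend weakly to 0, and $H_\Gamma$, $H_{\Gamma^*}$ are compact. Hence
$$H_{(\bar b_a-1)\Gamma^*}e_ax=\Gamma^*\bar b_ae_ax-H_\Gamma^*\bar b_ae_ax-H_{\Gamma^*}e_ax$$
has norm at least $m^{-1/2}-o(1)$. So the two errors stay a fixed distance apart in $BMO$. $\blacksquare$

This also completes the proof of Theorem 2.1.

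**Proof of Theorem 1.1 (conclusion).** Clearly (ii) implies (i). Assume (i). By Theorem 3.1, all the indices equal 1.

Suppose that $r<\mu$ and that $\mathcal A$ is unbounded on $X(M_{m-r,n-r})$. We argue as in [PY, Theorem 2.3]. By homogeneity there are v.b.a. functions $\Psi^{(\nu)}$ with $\|\mathbb P_-\Psi^{(\nu)}\|_X\to0$ and $\|\Psi^{(\nu)}\|_X\ge1$. Their uniform norms tend to 0, so (3.1) applies with $j=r$. Since
$$\Psi^{(\nu)}=\mathbf b_r^*\big(E[\Psi^{(\nu)}]-E\big)\bar{\mathbf a}_r,$$
this contradicts (i). So (iii) holds.

If $r<\mu$, take $\Psi'=\operatorname{diag}(\varepsilon\bar z^2,0,\dots)$ in (3.1). This produces discontinuity points arbitrarily near $\Phi$. Hence $\mathcal A$ is not Lipschitz on any neighbourhood of $\Phi$.

We prove density by induction on $\mu$. If $E=0$, use $\varepsilon\bar z\operatorname{diag}(1,\dots,1)$. Otherwise, repeated use of Lemma 3.2 makes $k_0=1$ at the cost of a small change in $\mathbb P_-E$. Then replace $\Psi$ by a v.b.a. function of full rank, with indices 1, whose $\mathbb P_-$-part is close to $(1-\varepsilon)\mathbb P_-\Psi$. $\blacksquare$

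**Remark.** The boundedness condition in (iii) is the continuity of $\mathcal A$ at the single point 0, so it cannot be dropped. We do not characterize the decent spaces that satisfy it. It holds for $B_1^1$ [PY1]. It fails for $B_p^s$, $s>1/p$, and for the Hölder–Zygmund classes [P2].

More generally, it fails whenever $\sup_a\|b_a\|_X=\infty$, because $\bar z^2b_a$ is v.b.a. and $\mathbb P_-(\bar z^2b_a)$ stays bounded. In all such spaces the continuity points of $\mathcal A$ are exactly those found by Peller and Young.

## 4. Continuity of superoptimal singular values

The question whether $t_1,t_2,\dots$ are continuous, in $L^\infty$ or in a stronger norm, is posed in [PY, §3]. The functions (1.8) show that they are not. We have $t_1(U_\varepsilon)=1$, whereas $\mathbb P_-U_\varepsilon\to\operatorname{diag}(\bar z^2,0)$ in every norm, and this limit has $t_1=0$. The next theorem locates the discontinuities.

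**Theorem 4.1.** *Let $X$ be a decent space, one of the spaces $X_p$, or $H^\infty+C$ with the uniform norm. Let $\Phi\in X(M_{m,n})$ and $0\le s<\mu$. The functions $t_0(\cdot),\dots,t_s(\cdot)$ are all continuous at $\Phi$ if and only if*
$$k_j=1\quad\text{whenever}\quad t_j>t_s .$$

In particular, $t_1$ is continuous at $\Phi$ if and only if $t_1=t_0$ or $\|H_\Phi\|$ is a simple singular value of $H_\Phi$. For $s\ge2$ the theorem concerns $t_0,\dots,t_s$ jointly; we do not give a criterion for $t_s$ alone.

By Nehari's theorem, the case of $H^\infty+C$ reduces to that of $VMO$, so we need not consider it separately.

**Lemma 4.2.** *Let $E\in X$ be v.b.a., with $\mu\ge2$, $t_0>t_1$ and $k_0\ge2$. For every $\tau\in(t_1,t_0)$ there are v.b.a. functions $E_\varepsilon$ of norm $t_0$ such that $\mathbb P_-E_\varepsilon\to\mathbb P_-E$ in $X$ and $t_1(E_\varepsilon)\to\tau$ as $\varepsilon\downarrow0$.*

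**Proof.** The idea is to move a factor $z$ from $u$ into $v$, and then to remove the resulting zero by a small perturbation.

Choose $\ell\in H^\infty$ with $v^t\ell=1$; if $X$ is decent, take $\ell\in X_+$. The matrix $(\ell(0)\ \ \alpha(0))$ is invertible. So there is $\xi\in\mathbb C^n$ with $\xi^t\ell(0)=0$ and $\xi^t\alpha(0)=(1,0,\dots,0)$. Put
$$B=\operatorname{diag}(z,1,\dots,1),\qquad\varphi=zv+\varepsilon\xi,\qquad A=\alpha B-\frac{\varepsilon\,\ell\,(\bar z\xi^t\alpha B)}{1+\varepsilon\bar z\xi^t\ell}.$$
For small $\varepsilon$ the function $A$ is analytic. It tends to $\alpha B$ uniformly, and in $X_+$ if $X$ is decent.

Every $x\in H^2(\mathbb C^n)$ can be written as $\ell g+\alpha y$ with $g,y\in H^2$, and then
$$\varphi^tx=z(1+\varepsilon\bar z\xi^t\ell)g+\varepsilon\xi^t\alpha y.$$
This formula shows that $T_{\varphi^t}$ is onto and has kernel $AH^2$.

Let $h$ be outer with $|h|^2=\varphi^*\varphi$ and $h(0)>0$. Then $v_\varepsilon=\varphi/h$ is inner and co-outer. Let $(v_\varepsilon\ \ \bar\alpha_\varepsilon)$ be a thematic completion of it. We have $A=\alpha_\varepsilon O$ with $O$ invertible in $H^\infty$. Since $O^*O=A^*A\to I$ uniformly, $\|O^{\pm1}\|_\infty\to1$.

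Let $Q=\operatorname{diag}(\lambda,0,\dots)$, of the same size as $\Psi$, and put $\Xi=(\Psi+Q)\bar B$. The norm $\|H_\Xi\|$ is at most $t_1$ for $\lambda=0$, and it tends to infinity with $\lambda$. Choose $\lambda$ so that $\|H_\Xi\|=\tau$. Define
$$\Phi_\varepsilon=t_0zu\,\bar wv_\varepsilon^*+\beta\,\Xi A^t=t_0zu\,\bar wv_\varepsilon^*+\beta(\Xi O^t)\alpha_\varepsilon^t .$$

The second term tends to $\beta(\Psi+Q)\alpha^t$, and its $\mathbb P_-$-part converges in $X$. The first term equals $t_0h\Gamma_\varepsilon$, where
$$\Gamma_\varepsilon=zu\bar w\varphi^*(\varphi^*\varphi)^{-1}\to u\bar wv^*$$
in the algebra $X\cap L^\infty$.

If $X$ is decent, then $h\to1$ in $X$ by Lemma 0.1(b). If $X=X_p$, then $h\to1$ boundedly and in measure, so $H_{h\Gamma_\varepsilon}=H_{\Gamma_\varepsilon}T_h$ converges in $S_p$. In both cases $\mathbb P_-\Phi_\varepsilon\to\mathbb P_-E$ in $X$.

Finally,
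$$\|H_{\Xi O^t}\|=\inf_{R\in H^\infty}\|(\Xi-R)O^t\|_\infty\to\tau<t_0,$$
and $\operatorname{ind}T_{zu}\ge1$. So for small $\varepsilon$, (F2) gives
$$E_\varepsilon:=\mathcal E\Phi_\varepsilon=t_0zu\bar wv_\varepsilon^*+\beta\,\mathcal E(\Xi O^t)\,\alpha_\varepsilon^t.$$
Hence $t_1(E_\varepsilon)=\|H_{\Xi O^t}\|\to\tau$. $\blacksquare$

**Proof of Theorem 4.1.** Suppose that the index condition fails. By (F3) there are a thematic factorization and an integer $j<s$ with $t_j>t_{j+1}$ and $k_j\ge2$. Apply Lemma 4.2 to $\Psi_j$ and use (3.1). It follows that $t_{j+1}$ is discontinuous at $\Phi$.

Conversely, suppose that the condition holds. Let $E=\mathcal E\Phi$, and let the $E_\nu$ be v.b.a. with $\|H_{E_\nu}-H_E\|\to0$. It suffices to find a subsequence along which $t_j(E_\nu)\to t_j$ for all $j\le s$. We use induction on $s$. If $t_0>t_s$, Lemma 2.3 reduces the problem to $\Psi$ and $s-1$.

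Now let $t_0=t_s$. We have
$$t_j(E_\nu)\le t_0(E_\nu)\to t_0,\tag{4.1}$$
so we may assume that $t_0>0$. Pass to a subsequence with a weak$^*$ limit $\tilde E$. Then $\|\tilde E\|_\infty\le t_0$ and $H_{\tilde E}=H_E$.

For $f\in N_s$ we have $\|\tilde Ef\|_2\ge\|H_Ef\|_2=t_0\|f\|_2$. Hence $\|\tilde E(\zeta)f(\zeta)\|=t_0\|f(\zeta)\|$ a.e. By Lemma 1.2(a), the first $s+1$ singular values of $\tilde E(\zeta)$ equal $t_0$ a.e.

The sum of the first $s+1$ singular values is a norm on matrices, so its integral over $\mathbb T$ is weakly lower semicontinuous. Therefore
$$(s+1)t_0\le\liminf_\nu\sum_{j\le s}t_j(E_\nu).$$
Together with (4.1), this gives $t_j(E_\nu)\to t_0$ for all $j\le s$. $\blacksquare$
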